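\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\FPtwo}{\mathbf{FP}}
\newcommand{\FPSPACEtwo}{\mathbf{FPSPACE}}
\newcommand{\Cont}{\mathrm C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Preservation of Polynomial Time by Operators in Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An operator in analysis can be feasible in two senses. It may take polynomial-time computable inputs to polynomial-time computable outputs, as in the theory of Ko and Friedman, or it may itself be computable in second-order polynomial time, as in the framework of Kawamura and Cook. We characterize both properties for all bounded linear operators between Banach spaces with bases, with inputs allowed to depend on a parameter. In this setting we thereby answer the question of Pour-El and Richards of which bounded operators preserve polynomial time. We deduce that the two properties coincide if and only if counting the satisfying assignments of circuits is never easy for superlogarithmically many variables.

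The coincidence extends to nonlinear analytic operators under an additional standard derandomization hypothesis. With no hypothesis, and for single inputs, we show that every relativizing non-uniform polynomial bound for a linear or analytic operator can be made uniform. As an application, a functional on continuous functions whose derivative is a measure of positive Hausdorff dimension cannot preserve polynomial time unless $\FP=\SP$.
\end{abstract}

\maketitle

\section{Introduction}

In computable analysis, one theorem decides for a wide range of linear problems whether computable data lead to computable solutions. The First Main Theorem of Pour-El and Richards \cite{PR} says that a closed linear operator between Banach spaces, if it acts computably on a generating sequence, preserves computability exactly when it is bounded. The first open problem in the addendum to their book asks for a counterpart in complexity theory: which bounded operators preserve \emph{polynomial-time} computability?

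The answers so far have mostly come one operator at a time: for integration \cite{Fr,Ko}, Poisson's equation \cite{KSZ}, the Laplace and heat equations \cite{BBK}, and linear evolution equations \cite{KPSZ,BSZ}. Moreover, there are two things one can ask of an operator~$F$. The \emph{non-uniform} theory of Ko and Friedman \cite{KF} asks whether
\begin{quote}
$F(x)$ is computable in polynomial time whenever $x$ is.
\end{quote}
Kawamura and Cook \cite{KC} supplied the definitions needed for the \emph{uniform} question, whether
\begin{quote}
one machine, with access to $x$ as an oracle, computes $F(x)$ in polynomial time.
\end{quote}
The second statement implies the first. Kawamura and Cook made the known results about two operators uniform by going through their proofs, and ended by asking which other results can be made uniform.

We answer both questions for bounded linear operators between Banach spaces with bases. As in the classical theorems on maximization and integration, the input may depend on a parameter: we say that $F$ \emph{preserves polynomial time} if it maps polynomial-time families to polynomial-time families (Section~\ref{s:two}).

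View a linear operator as an infinite matrix, and suppose that its columns are computable in polynomial time (this is necessary). Truncate a row and keep its $K$ large entries. We show in Section~\ref{s:linear} that
\begin{quote}
the operator preserves polynomial time if and only if these entries can be indexed efficiently and counting is easy for circuits with $\log K$ inputs; it is uniformly polynomial-time if and only if they can be indexed efficiently and $K$ is polynomial.
\end{quote}
This characterization (Theorem~\ref{t:char}) is unconditional, and no computability assumption on the operator is made in advance. It follows that the assertion ``every linear operator that preserves polynomial time does so uniformly'' is \emph{equivalent} to a conjecture about the hardness of counting (Theorem~\ref{t:equiv}). So if the conjecture holds, feasible linear operators on continuous functions are just quadrature rules with polynomially many nodes.

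The proof feeds the non-uniform algorithm with circuits that contain this same algorithm. A first use computes the matrix entries. A second use divides them out, which turns the operator into a counter, and so numbers the large entries. A third use counts the solutions of an arbitrary circuit placed on those entries.

Section~\ref{s:analytic} treats nonlinear analytic operators. Under the counting conjecture and a derandomization hypothesis they, too, are uniform as soon as they preserve polynomial time (Theorem~\ref{t:analytic}). For single inputs we prove, with no hypothesis, that every non-uniform bound that relativizes is uniform (Theorem~\ref{t:rel}). Section~\ref{s:app} derives a general criterion for $\SP$-hardness and marks the limits of the theory. In particular, preservation of single inputs without oracles does not even imply computability of the operator. We do not characterize that weaker property.

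\subsection*{Notation and terminology}

We write $\varSigma=\{0,1\}$ and take logarithms to base $2$. The length of an encoded tuple is linear in, and depends only on, the lengths of its components. To \emph{approximate} a real number within $\varepsilon$ is to output a dyadic rational at distance at most $\varepsilon$ from it.

Circuits are Boolean, $|C|$ is the length of the description of $C$, and $\#C$ is the number of inputs that $C$ accepts. A string $u$ with $|u|<m$ is given to a circuit in the padded form $\hat u=u10\ldots0\in\varSigma^m$. We often use the fact that a polynomial-time algorithm, with some arguments fixed and the lengths of the others bounded, can be turned into a circuit in polynomial time.

\section{Two notions of feasibility}\label{s:two}

\subsection{Uniform complexity}

We recall the definitions of \cite{KC}. A function $\varphi\colon\varSigma^*\to\varSigma^*$ is \emph{regular} if $|u|\le|v|$ implies $|\varphi(u)|\le|\varphi(v)|$. Its \emph{size} is the function $|\varphi|$ with $|\varphi|(|u|)=|\varphi(u)|$. A \emph{representation} of a set is a partial surjection onto it from the regular functions, which are then called \emph{names}.

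An operator between represented sets is in $\FPtwo$ if an oracle machine turns each name $\varphi$ of an argument into a name of the value, answering a query $u$ in time bounded by a second-order polynomial in $|\varphi|$ and $|u|$. Such a bound is an expression built from $|u|$ and constants by addition, multiplication and application of $|\varphi|$. The class $\FPSPACEtwo$ is defined by bounding the space on all tapes. We omit the padding that makes names regular.

A name of $f\in\Cont[0,1]^d$ (the continuous real functions on the cube) in the standard representation $\delta_\square$ supplies two things. One is an approximation of $f$ at each dyadic point with each precision $2^{-n}$. The other is a modulus $\mu$, in unary, such that $f$ varies by at most $2^{-n}$ between points at distance at most $2^{-\mu(n)}$ in the maximum norm.

\subsection{Spaces with bases}

\begin{definition}
A \emph{based space} is a real Banach space $X$ together with a polynomial-time decidable set $I\subseteq\varSigma^*$, vectors $e_u$ and functionals $e_u^*$ ($u\in I$) such that $\|e_u\|\le1$, $\sup_u\|e_u^*\|<\infty$, $e_u^*(e_u)=1$, $e_u^*(e_{u'})=0$ for $u\ne u'$, and
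\[
P_mx:=\sum_{u\in I_m}e_u^*(x)\,e_u\longrightarrow x\qquad(m\to\infty)
\]
for each $x\in X$, where $I_m=\{u\in I:|u|<m\}$. We call $x_u=e_u^*(x)$ the \emph{coordinates} of $x$.

A \emph{name} of $x$ is a pair of regular functions. The first gives, in unary, a non-decreasing \emph{modulus} $\mu$ with $\|x-P_mx\|\le2^{-n}$ for all $m\ge\mu(n)$. The second maps $(0^n,u)$, for $u\in I$, to a dyadic number at distance less than $2^{-n}$ from $x_u$.
\end{definition}

Every normalized Schauder basis gives a based space, once its vectors are numbered by strings. This covers $\R$, the spaces $\ell^p$ and $L^p[0,1]$ for $1\le p<\infty$, and periodic Sobolev spaces with the trigonometric basis. Representations built on bases were studied by Schr\"oder and Steinberg \cite{SS}; for the effect of the choice of basis in $L^2$, see \cite{BSZ}.

Note that $|I_m|<2^m$. The $P_m$ are uniformly bounded by the Banach--Steinhaus theorem. We write $\kappa$ for a power of two, at least $2$, that bounds all $\|e_u^*\|$, $\|P_m\|$ and $\|\id-P_m\|$ in the spaces under discussion. For an operator from $X$ to $Y$ we use the letters $e$ and $P$ in both spaces, with indices $u$ for $X$ and $v$ for $Y$.

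From a name of $x$ one can compute, in second-order polynomial time, a unary $b$ with $\|x\|\le2^b$. Indeed, by regularity one query reveals a bound on the length of the approximations of all $x_u$ with $u\in I_{\mu(0)}$.

We next make $\Cont[0,1]^d$ a based space. Let $G_l=2^{-l}\mathbb Z^d\cap[0,1]^d$. For $p\in G_l$ let $h_{l,p}$ be the function that is multilinear on each cell of this grid, equals $1$ at $p$, and vanishes at the other grid points. Put $\varPi_lf=\sum_{p\in G_l}f(p)h_{l,p}$, with $G_{-1}=\emptyset$ and $\varPi_{-1}=0$. Index a point $p\in G_l\setminus G_{l-1}$ by the string $u$ that lists the coordinates of $2^lp$ with $l+1$ bits each, and set
\[
e_u=h_{l,p},\qquad e_u^*(f)=f(p)-(\varPi_{l-1}f)(p).
\]
This is the usual hierarchical basis. We have $P_m=\varPi_l$ for the largest $l$ with $d(l+1)<m$.

\begin{lemma}\label{l:box}
Names in this basis and $\delta_\square$-names can be translated into each other in $\FPtwo$.
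\end{lemma}

\begin{proof}
Each coordinate is a combination of at most $2^d+1$ values of $f$, and $\|f-\varPi_lf\|\le2^{-n}$ once $l$ is at least the modulus of continuity at $n$. Conversely, at most $2^d$ basis functions of each level are nonzero at a given point, so a value of $\varPi_lf$ is obtained from $O(l+1)$ coordinates. If $\|f\|\le2^b$, then $\varPi_lf$ has Lipschitz constant at most $d2^{l+b+1}$. Choosing $l$ with $\|f-\varPi_lf\|\le2^{-n-2}$ therefore gives both the values and a modulus of continuity of $f$.
\end{proof}

\subsection{Non-uniform complexity}

\begin{definition}\label{d:family}
A family $(x_w)$ in a based space, indexed by the strings $w$ of a polynomial-time decidable set, is \emph{polynomial-time} if
\begin{enumerate}
\item[(a)] given $w$, $u$ and $0^n$, one can approximate $e_u^*(x_w)$ within $2^{-n}$ in polynomial time, and
\item[(b)] for some polynomial $p$, we have $\|x_w-P_mx_w\|\le2^{-n}$ whenever $m\ge p(|w|+n)$.
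\end{enumerate}
An element is \emph{polynomial-time} if it forms such a family by itself. An operator \emph{preserves polynomial time} if it maps each polynomial-time family in its domain to a polynomial-time family.
\end{definition}

The two conditions say that the $x_w$ have names computable in time polynomial in the lengths of $w$ and of the query. Substituting a polynomial into a second-order polynomial gives a polynomial, so operators in $\FPtwo$ preserve polynomial time. By Lemma~\ref{l:box}, on $\Cont[0,1]^d$ we get the usual polynomial-time families of real functions \cite{KORZ}. The conditions also imply $\|x_w\|\le2^{\poly(|w|)}$.

\begin{lemma}\label{l:closure}
Let $(x_w)$ be polynomial-time. Suppose that from $(z,0^n)$ one can compute in polynomial time indices $w_1,\dots,w_r$ and rationals $c_1,\dots,c_r$ with $\|y_z-\sum_ic_ix_{w_i}\|\le2^{-n}$. Then $(y_z)$ is polynomial-time.
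\end{lemma}

\begin{proof}
Both $\sum_i|c_i|$ and $2^{|w_i|}$ are at most $2^{\poly(|z|+n)}$, so the linear combinations, indexed by $(z,0^n)$, satisfy (a) and (b). These conditions pass to $y_z$ because $e_u^*$ and $\id-P_m$ have norm at most $\kappa$.
\end{proof}

One family will be used throughout. A \emph{vector circuit} $V$ consists of $0^m$ and a circuit that maps each $u\in I_m$ to a dyadic number $V(u)$, written in fixed-point binary notation on its output wires. It denotes
\[
\sem V=\sum_{u\in I_m}V(u)\,e_u,\qquad\text{so that}\quad\|\sem V\|\le4^{|V|}.
\]
The family $(\sem V)_V$ is polynomial-time.

\subsection{Earlier results}

At the level of computability, the theorems of Kreisel, Lacombe and Shoenfield \cite{KLS} and Ce\u\i tin \cite{Ce} show that, under suitable conditions on the domain, access to a program for the input gives no more power than access to an oracle. Royer \cite{Ro} studied polynomial-time analogues. For Boolean functions given by circuits, the corresponding statement is the Black-Box Hypothesis of Barak et al.\ \cite{BG}. Impagliazzo et al.\ \cite{IKKMR} showed that counterexamples of high sensitivity yield small circuits for satisfiability. We share with them the idea of placing a hard instance on the sensitive coordinates. Our Lemma~\ref{l:key} does this deterministically and exactly, with no information about where those coordinates lie.

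Within analysis, the closest general results concern oracle machines. F\'er\'ee, Gomaa and Hoyrup \cite{FGH} characterize the norms on $\Cont[0,1]$ of polynomial query complexity by the size of their sets of relevant points. The query argument in Theorem~\ref{t:char}(2) is of their kind. F\'er\'ee and Ziegler \cite{FZ} study positive linear functionals on $\Cont[0,1]$. They treat the Cantor measure, and give criteria for second-order $\SP$-hardness and for relativized polynomial time. We know of no earlier theorem that derives a uniform algorithm from preservation for a general class of operators in analysis.

\section{Linear operators}\label{s:linear}

\subsection{Counting with few variables}

\begin{definition}
A function $k\colon\varSigma^*\to\N$ is \emph{tractable} if $0^{k(a)}$ is computable from $a$ in polynomial time, and $\#C$ is computable in time $\poly(|a|+|C|)$ from $a$ and any circuit $C$ with $k(a)$ inputs. It is \emph{logarithmic} if $k(a)=O(\log(|a|+2))$.
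\end{definition}

A logarithmic function computable in polynomial time is tractable, by exhaustive search. Our hypothesis is that nothing better is possible:
\begin{quote}
(H)\quad Every tractable function is logarithmic.
\end{quote}
Taking $k(a)=|a|$ shows that (H) implies $\FP\ne\SP$. In the other direction, (H) follows from an exponential circuit lower bound. Suppose there are $\varepsilon>0$ and $c$ such that, for all large $k$, no circuit of size $2^{\varepsilon k}$ computes $\#C$ for all circuits $C$ with $k$ inputs and $|C|\le k^c$. A tractable function that is not logarithmic would provide such circuits for infinitely many $k$, by hard-wiring $a$. The hypothesis concerns general circuits, and is close in spirit to the conjecture $\mathsf{FPT}\ne\#\mathsf{W}[\mathsf P]$ of parameterized complexity \cite{FG}.

\subsection{The characterization}

Let $T\colon X\to Y$ be a bounded linear operator between based spaces, with matrix $t_{vu}=e_v^*(Te_u)$. It has \emph{polynomial-time columns} if the family $(Te_u)_{u\in I}$ is polynomial-time. This corresponds to the side condition in the First Main Theorem.

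Call a collection of finite sets $L_a$ of strings \emph{indexable} if $|L_a|$ is computable from $a$ in polynomial time, and so is the element of $L_a$ of rank $j$, given $a$ and $j<|L_a|$ in binary. Strings are ordered by length and then lexicographically. The sets may be exponentially large. The \emph{width} of the collection is the function $k(a)=\lfloor\log\max\{1,|L_a|\}\rfloor$.

\begin{definition}
A \emph{listing} of $T$ is an indexable collection that assigns to each $a=(v,0^m,0^n)$ a set $L_a\subseteq I_m$ containing all $u\in I_m$ with $|t_{vu}|\ge2^{-n}$. For other strings $a$ we put $L_a=\emptyset$.
\end{definition}

\begin{theorem}\label{t:char}
Let $T$ be a bounded linear operator between based spaces.
\begin{enumerate}
\item $T$ preserves polynomial time if and only if it has polynomial-time columns and a listing of tractable width.
\item $T$ is in $\FPtwo$ if and only if it has polynomial-time columns and a listing of logarithmic width.
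\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:equiv}
The following are equivalent.
\begin{enumerate}
\item Hypothesis \textup{(H)} holds.
\item Every bounded linear operator between based spaces that preserves polynomial time is in $\FPtwo$.
\item Every bounded linear operator from $\Cont[0,1]$ to itself that preserves polynomial time is in $(\delta_\square,\delta_\square)$-$\FPtwo$.
\end{enumerate}
\end{theorem}

The rest of this section proves the two theorems. The main step is the following lemma about linear forms in exponentially many variables.

\begin{lemma}\label{l:key}
Let $m=m(a)$ and $n=n(a)$ be computable from $a$ in unary in polynomial time. Let $U_a$ be a set of strings shorter than $m$, with ``$u\in U_a$'' decidable in polynomial time, and let $\alpha_{a,u}\in\R$ for $u\in U_a$. Suppose that, given $a$, $0^r$ and a circuit $V$ assigning a dyadic number to each $u\in U_a$, one can approximate
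\begin{equation}\label{e:form}
\sum_{u\in U_a}\alpha_{a,u}V(u)
\end{equation}
within $2^{-r}$ in polynomial time. Then there is an indexable collection of sets $L_a\subseteq U_a$ of tractable width, with ``$u\in L_a$'' decidable in polynomial time, such that
\begin{equation}\label{e:gap}
|\alpha_{a,u}|\ge2^{-n}\ \Longrightarrow\ u\in L_a\ \Longrightarrow\ |\alpha_{a,u}|\ge2^{-n-1}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Selecting.} Take for $V$ the indicator function of a single $u$. This shows that $\alpha_{a,u}$ can be approximated to any precision in polynomial time, and hence that $|\alpha_{a,u}|\le2^{\poly(|a|)}$. Put $u$ in $L_a$ if the approximation obtained for precision $2^{-n-2}$ has absolute value at least $3\cdot2^{-n-2}$. Then \eqref{e:gap} holds.

\emph{Counting.} For $u\in L_a$, the two-sided bound on $|\alpha_{a,u}|$ allows us to compute in polynomial time a dyadic $\beta_{a,u}$ with $|\alpha_{a,u}\beta_{a,u}-1|\le2^{-m-3}$. Given a circuit $R$ that accepts or rejects each $u$, build a circuit $V$ with $V(u)=\beta_{a,u}$ if $u\in L_a$ and $R$ accepts $u$, and $V(u)=0$ otherwise. For this $V$, the sum \eqref{e:form} is within $1/8$ of the integer
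\[
N(a,R)=|\{u\in L_a: R\text{ accepts }u\}|.
\]
Approximating it within $1/8$ and rounding, we compute $N(a,R)$ in time $\poly(|a|+|R|)$.

\emph{Indexing.} In particular we can compute $|L_a|$, and the number $\operatorname{rk}_a(u)$ of elements of $L_a$ that precede a given $u$. Binary search then finds the element of any given rank.

\emph{Planting.} Let $k=k(a)$ be the width and let $C$ have $k$ inputs. If $k=0$, just evaluate $C$. Otherwise build a circuit $R$ that accepts $u$ exactly when $\operatorname{rk}_a(u)<2^k$ and $C$ accepts the $k$-bit expansion of $\operatorname{rk}_a(u)$. Since $\operatorname{rk}_a$ maps $L_a$ bijectively onto $\{0,\dots,|L_a|-1\}$ and $2^k\le|L_a|$, we have $\#C=N(a,R)$.

Each step uses a polynomial-time algorithm already constructed in the earlier steps, so the total time is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}, necessity]
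Suppose that $T$ preserves polynomial time. The family $(e_u)$ is polynomial-time, so $T$ has polynomial-time columns. The family $(T\sem V)_V$ is polynomial-time too, and $e_v^*(T\sem V)=\sum_{u\in I_m}t_{vu}V(u)$. So Lemma~\ref{l:key} applies with $a=(v,0^m,0^n)$, $U_a=I_m$ and $\alpha_{a,u}=t_{vu}$. It yields a listing of tractable width.

If $T\in\FPtwo$, then $T$ preserves polynomial time, and we claim that this same listing has logarithmic width. Fix $a=(v,0^m,0^n)$. Give the vectors $0$ and $e_u$ ($u\in I_m$) the names with constant modulus $m$ and exact coordinates. These names have size $O(m+1)$, and the name of $e_u$ differs from that of $0$ only at queries about the coordinate $u$.

Run the machine for $T$ on the name of $0$, asking for the $v$th coordinate with error less than $2^{-n-2}$. It stops in $\poly(|a|)$ steps. If it makes no query about $u$, then it gives the same answer for $e_u$. In that case $|t_{vu}|<2^{-n-1}$, and $u\notin L_a$ by \eqref{e:gap}. Hence $|L_a|\le\poly(|a|)$.
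\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}, sufficiency]
We may assume $\|T\|\le\kappa$. Let $x$ have modulus $\mu$ and $\|x\|\le2^b$. For a precision $n$, put
\[
m=\mu(n+2+2\log\kappa),\qquad n'=n+2+m+b+\log\kappa .
\]
Let $p$ be a non-decreasing polynomial as in Definition~\ref{d:family}(b) for the columns. For $l\ge p(m+n')$,
\[
\|(\id-P_l)Tx\|\le\kappa^2\|x-P_mx\|+\sum_{u\in I_m}|x_u|\,\|(\id-P_l)Te_u\|\le2^{-n-2}+2^m\kappa2^b2^{-n'}=2^{-n-1}.
\]
This gives a modulus for $Tx$. For the $v$th coordinate, let $a=(v,0^m,0^{n'})$ and write
\[
e_v^*(Tx)=e_v^*\bigl(T(x-P_mx)\bigr)+\sum_{u\in I_m\setminus L_a}t_{vu}x_u+\sum_{u\in L_a}t_{vu}x_u .
\]
The first two terms are at most $2^{-n-2}$ each in absolute value. It remains to approximate the last sum within $2^{-n-2}$.

If the width is logarithmic, this sum has $\poly(|a|)$ terms. We list them, query the $x_u$, and add. This takes second-order polynomial time, which proves (2).

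Now let the width $k$ be tractable and let $x=x_w$ belong to a polynomial-time family. Then $m$, $b$ and $n'$ can be taken polynomial in $|w|+n$. For $j<|L_a|$, we can compute in polynomial time an integer $z_j$ such that $2^{-n-m-2}z_j$ is within $2^{-n-m-2}$ of the term of rank $j$. Put $z_j=0$ for $|L_a|\le j<2^{k(a)+1}$. We need $\sum_jz_j$.

Fix the leading bit of the $(k(a)+1)$-bit number $j$, a sign, and a bit position $i$. Consider the circuit that reads the other $k(a)$ bits of $j$ and accepts if $z_j$ has this sign and the $i$th bit of $|z_j|$ is $1$. The sum $\sum_jz_j$ is a combination, with coefficients $\pm2^i$, of the counts for these polynomially many circuits. By tractability it is computable in polynomial time, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equiv}]
Theorem~\ref{t:char} shows that (1) implies (2), and Lemma~\ref{l:box} shows that (2) implies (3).

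Suppose that $k$ is tractable but not logarithmic. For $z\in\varSigma^*$, let $u(z)$ be the index of the basis function of $\Cont[0,1]$ at the point with binary expansion $0.z1$, so that $|u(z)|=|z|+2$. Define
\[
Tx=\sum_{a\in\varSigma^*}2^{-2|a|-k(a)}\Bigl(\sum_{z\in\varSigma^{k(a)}}x_{u(z)}\Bigr)e_{u(a)} .
\]
The strings $a$ of length $i$ contribute at most $\kappa2^{-i}\|x\|$ in norm. So $T$ is bounded and $\|(\id-P_l)T\|=O(2^{-l})$. Its matrix entries are computable in polynomial time, so it has polynomial-time columns.

To the triple $(u(a),0^m,0^n)$ with $m>k(a)+2$ assign the set $\{u(z):z\in\varSigma^{k(a)}\}$, and assign the empty set in all other cases. This is a listing of tractable width, so $T$ preserves polynomial time. On the other hand, every listing has width at least $k(a)$ at $(u(a),0^{k(a)+3},0^{2|a|+k(a)})$, a string of length $\poly(|a|)$. So no listing has logarithmic width, and (3) fails.
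\end{proof}

\section{Analytic operators}\label{s:analytic}

Let $B$ be the closed unit ball of a based space $X$. We call $F\colon B\to Y$ \emph{analytic} if
\[
F(x)=\sum_{q\ge0}F_q(x),\qquad F_q(x)=A_q(x,\dots,x),
\]
where $A_q$ is a symmetric $q$-linear map with $\|A_q\|\le M\rho^q$ for constants $M$ and $\rho<1$. Every real-analytic map between based spaces takes this form near each point, after translation by a polynomial-time element and scaling by a power of two. Bounded linear operators are analytic.

Analyticity here is a property of the operator. The inputs are arbitrary elements of $B$; for instance, they may be nowhere differentiable functions. Examples are a simple eigenvalue of a Schr\"odinger operator as a function of the potential, and the solution of a linear ordinary differential equation as a function of the coefficients.

\subsection{Uniformization for families}

We use the following standard hypothesis.
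\begin{quote}
(D)\quad There are $\varepsilon>0$ and a language decidable in time $2^{O(n)}$ that, for all large $n$, requires circuits of size $2^{\varepsilon n}$ on inputs of length $n$.
\end{quote}
Impagliazzo and Wigderson \cite{IW} proved that, under (D), one can compute from $(0^r,0^s)$ in polynomial time a \emph{hitting set}. This is a subset of $\varSigma^r$ that contains an accepted input of every circuit of size at most $s$ accepting at least half of $\varSigma^r$.

\begin{theorem}\label{t:analytic}
Assume \textup{(H)} and \textup{(D)}. An analytic operator between based spaces preserves polynomial time if and only if it is in $\FPtwo$.
\end{theorem}

By Theorem~\ref{t:equiv}, hypothesis (H) cannot be weakened. The proof will show more: the coordinates of $x$ that the machine reads depend only on the query and on the modulus of $x$.

The plan is to split $F$ into its homogeneous parts, and to apply Lemma~\ref{l:key} to the gradient of each part. We take the gradient at a vector that has a small circuit but is generic enough to reveal every coordinate that matters.

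\begin{lemma}\label{l:diff}
Let $g(\lambda)=\sum_{i\ge0}\lambda^iy_i$, where the $y_i$ lie in a Banach space and $\|y_i\|\le N$. If $h>0$ and $qh\le1/2$, then
\[
\Bigl\|y_q-\frac1{q!\,h^q}\sum_{j=0}^q(-1)^{q-j}\binom qjg(jh)\Bigr\|\le N(2q)^{q+1}h .
\]
\end{lemma}

\begin{proof}
The $q$th difference sends $\lambda^i$ to $0$ for $i<q$, to $q!\,h^q$ for $i=q$, and to a number of absolute value at most $2^q(qh)^i$ for $i>q$. Sum the geometric series.
\end{proof}

\begin{lemma}\label{l:parts}
Let $F$ be analytic and preserve polynomial time. Then the families $F_q(\sem V)$, indexed by $(0^q,V)$, and $A_q(\sem{V'},\sem V,\dots,\sem V)$, indexed by $(0^q,V,V')$ with $q\ge1$, are polynomial-time.
\end{lemma}

\begin{proof}
The vectors $\lambda4^{-|V|}\sem V$, for dyadic $\lambda\in[0,1]$, form a polynomial-time family in $B$. So their images under $F$ form a polynomial-time family. Apply Lemma~\ref{l:diff} to $g(\lambda)=F(\lambda4^{-|V|}\sem V)$, for which $y_q=4^{-q|V|}F_q(\sem V)$ and $N=M$. A step $h=2^{-\poly(q+|V|+n)}$ gives $F_q(\sem V)$ within $2^{-n}$, and Lemma~\ref{l:closure} proves the first claim.

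For the second, argue in the same way with $g(\lambda)=F_q(\sem V+\lambda\sem{V'})$. Its linear coefficient is $qA_q(\sem{V'},\sem V,\dots,\sem V)$, and we can take $N=M(4^{|V|}+4^{|V'|})^q$.
\end{proof}

\begin{lemma}\label{l:anti}
Let $g$ be a real polynomial in $r$ variables, of degree at most $q$ in each, and let $\omega_0\in[-1,1]^r$. Choose $\omega$ uniformly from $\{0,1/N,\dots,(N-1)/N\}^r$, and put $\varLambda=(q+1)(2N)^q$. Then $|g(\omega)|\ge\varLambda^{-r}|g(\omega_0)|$ with probability at least $1-rq/N$.
\end{lemma}

\begin{proof}
Let $f$ be a univariate polynomial of degree at most $q$, and let $y\in[-1,1]$. Lagrange interpolation at any $q+1$ grid points bounds $|f(y)|$ by $\varLambda$ times the largest value of $|f|$ at these points. So at most $q$ grid points have $|f|<|f(y)|/\varLambda$. Now replace the entries of $\omega_0$ by those of $\omega$ one at a time. Each replacement reduces $|g|$ by a factor greater than $\varLambda$ with probability at most $q/N$.
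\end{proof}

We also need the polarization identity for a symmetric $s$-linear map $A$:
\begin{equation}\label{e:pol}
A(y_1,\dots,y_s)=\frac1{s!\,2^s}\sum_{\sigma\in\{\pm1\}^s}\sigma_1\cdots\sigma_s\,A(y^\sigma,\dots,y^\sigma),\qquad y^\sigma=\sum_i\sigma_iy_i .
\end{equation}

\begin{lemma}\label{l:relevant}
Assume \textup{(H)} and \textup{(D)}, and let $F$ be analytic and preserve polynomial time. Given $(v,0^q,0^m,0^n)$ with $q\ge1$, call $u\in I_m$ \emph{relevant} if
\[
|e_v^*A_q(e_u,e_{u_2},\dots,e_{u_q})|\ge2^{-n}\quad\text{for some }u_2,\dots,u_q\in I_m .
\]
One can write down, in polynomial time, a set $S\subseteq I_m$ that contains all relevant $u$.
\end{lemma}

\begin{proof}
We use a multilinear variant of the generator of Shpilka and Volkovich \cite{SV}. Let $\omega$ consist of the $r=(q-1)(m+1)$ variables $s_i$ and $z_{il}$, for $2\le i\le q$ and $1\le l\le m$. With $\chi_1(z)=z$ and $\chi_0(z)=1-z$, put
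\[
c(\omega)=\sum_{u\in I_m}\Bigl(\sum_{i=2}^qs_i\prod_{l=1}^m\chi_{\hat u_l}(z_{il})\Bigr)e_u,\qquad
g_u(\omega)=e_v^*A_q\bigl(e_u,c(\omega),\dots,c(\omega)\bigr).
\]
For dyadic $\omega$, a vector circuit for $c(\omega)$ can be built in polynomial time. The polynomial $g_u$ has degree at most $q$ in each variable.

Let $u$ be relevant, with witnesses $u_2,\dots,u_q$. If each $(z_{i1},\dots,z_{im})$ is set to the padded string of $u_i$, then $c(\omega)=\sum_is_ie_{u_i}$. Apply \eqref{e:pol} to the last $q-1$ arguments of $A_q$. It shows that $|g_u(\omega_0)|\ge2^{-n}$ for some $\omega_0\in\{-1,0,1\}^r$.

Let $N$ be the least power of two with $N\ge2q(r+1)$, and let $n'=n+r\lceil\log\varLambda\rceil$, with $\varLambda$ as in Lemma~\ref{l:anti}. Then $n'$ is polynomially bounded. By that lemma,
\begin{equation}\label{e:half}
|g_u(\omega)|\ge2^{-n'}\quad\text{for at least half of the grid points }\omega .
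\end{equation}

Now apply Lemma~\ref{l:key} with $a=(v,0^q,0^m,0^n,\omega)$, $U_a=I_m$, $\alpha_{a,u}=g_u(\omega)$ and threshold exponent $n'$. Its hypothesis holds by Lemma~\ref{l:parts}, because
\[
\sum_{u\in I_m}g_u(\omega)V'(u)=e_v^*A_q\bigl(\sem{V'},c(\omega),\dots,c(\omega)\bigr).
\]
The resulting sets $L_a$ have tractable width. By (H) they have polynomial size, so we can write them out.

For each fixed $u$, the condition $u\in L_a$ is decided by a circuit in the $r\log N$ bits of $\omega$. The size of this circuit has a polynomial bound that does not depend on $u$. If $u$ is relevant, the circuit accepts at least half of its inputs, by \eqref{e:gap} and \eqref{e:half}. So we can take for $S$ the union of the $L_a$ over all $\omega$ in a hitting set. (When $r=0$, use the only $\omega$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:analytic}]
Let $F$ preserve polynomial time. The terms of degree greater than $Q$ contribute at most $M\rho^{Q+1}/(1-\rho)$ on $B$, so only $O(n+1)$ terms matter at precision $2^{-n}$. The term $F_0=F(0)$ is polynomial-time. It therefore suffices to compute a name of $F_q(x)$ in second-order polynomial time from $0^q$, $q\ge1$, and a name of $x\in B$. We will use the fact that $F_q$ has Lipschitz constant at most $qMR^{q-1}$ on the ball of radius $R$.

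Given $n$, use the modulus of $x$ to find $m$ with $qM\kappa^q\|x-P_mx\|\le2^{-n-2}$. Since $\|P_mx\|\le\kappa$, we get
\begin{equation}\label{e:trunc}
\|F_q(x)-F_q(P_mx)\|\le2^{-n-2}/\kappa .
\end{equation}
Put $n'=n+2+q(m+\log\kappa)$. In the expansion
\begin{equation}\label{e:expand}
F_q(P_mx)=\sum_{u_1,\dots,u_q\in I_m}x_{u_1}\cdots x_{u_q}\,A_q(e_{u_1},\dots,e_{u_q}),
\end{equation}
the absolute values of the scalar factors add up to at most $(2^m\kappa)^q=2^{n'-n-2}$.

\emph{The modulus.} By \eqref{e:pol}, each $A_q(e_{u_1},\dots,e_{u_q})$ is a combination of vectors $F_q(\sum_i\pm e_{u_i})$, with coefficients of total absolute value at most $1$. These arguments have vector circuits of size $\poly(q+m)$. By Lemma~\ref{l:parts}, there is a fixed polynomial $p$ such that
\[
\|(\id-P_l)A_q(e_{u_1},\dots,e_{u_q})\|\le2^{-n'}\quad\text{for all }l\ge p(q+m+n').
\]
For these $l$, \eqref{e:trunc} and \eqref{e:expand} give $\|(\id-P_l)F_q(x)\|\le2^{-n-1}$.

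\emph{The $v$th coordinate.} Compute the set $S$ of Lemma~\ref{l:relevant} for $(v,0^q,0^m,0^{n'})$, and let $y=\sum_{u\in S}x_ue_u$. Since $A_q$ is symmetric, $|e_v^*A_q(e_{u_1},\dots,e_{u_q})|<2^{-n'}$ whenever some $u_i$ lies outside $S$. By \eqref{e:expand}, the $v$th coordinates of $F_q(P_mx)$ and $F_q(y)$ differ by at most $2^{-n-2}$.

Query the $x_u$ for $u\in S$, and store the answers as a table in a vector circuit $V$. We have $\|y\|\le2^m\kappa$, so $\poly(q+m+n)$ bits of precision ensure $\|F_q(y)-F_q(\sem V)\|\le2^{-n-2}/\kappa$. Finally, approximate $e_v^*F_q(\sem V)$ within $2^{-n-3}$ by Lemma~\ref{l:parts}. Together with \eqref{e:trunc}, the errors add up to less than $2^{-n}$.

The running time is polynomial in $|v|$, $q$, $m$, $n$ and the lengths of the oracle answers.
\end{proof}

Hypothesis (D) was used only for the hitting set. If one takes $m+t$ independent random grid points instead, then $S$ misses a relevant index with probability at most $2^{-t}$. So (H) alone gives a randomized second-order polynomial-time algorithm with bounded error.

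\subsection{Uniformization for single inputs}

For $O\subseteq\varSigma^*$, call an element \emph{polynomial-time relative to $O$} if it satisfies Definition~\ref{d:family} with $O$ as an oracle in (a). Define \emph{polynomial-space relative to $O$} likewise, counting the query and output tapes. Non-uniform upper bounds in analysis usually relativize. The next theorem shows that, for linear and analytic operators, such a bound never needs a separate uniform proof, however much the original algorithm depends on the input.

\begin{theorem}\label{t:rel}
An analytic operator $F$ between based spaces is in $\FPtwo$ if and only if, for every $O$, it maps each element of $B$ that is polynomial-time relative to $O$ to an element that is polynomial-time relative to $O$. It is in $\FPSPACEtwo$ if and only if, for every $O$, it maps each such element to one that is polynomial-space relative to $O$.
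\end{theorem}

The proof starts with a category argument, as is usual when oracles are compared with type-two computation \cite{CIY}. This gives an algorithm on a small box with empty interior in general. Analyticity then extends it to the whole ball.

\begin{proof}
We treat time; the proof for space is the same. The ``only if'' part follows by composing machines.

For the converse, choose a number $\sigma>1$ and a power of two $\eta\le1/2$ such that $\theta:=\rho(\eta+\sigma(1+2\eta))<1$. To each $O$ associate
\[
x^O=\eta\sum_{u\in I}2^{-2|u|-1}\Bigl(\sum_{j\ge1}\pm2^{-j}\Bigr)e_u,
\]
where the sign is $+$ exactly when $(u,0^j)\in O$. Then $\|x^O\|\le\eta$, the element $x^O$ is polynomial-time relative to $O$, and $O\mapsto x^O$ is continuous on Cantor space.

Consider an oracle machine with a polynomial clock, together with a polynomial $p$. The set of $O$ for which they witness (a) and (b) for $F(x^O)$ is closed. Indeed, the inequalities are non-strict, $F$ is continuous, and each run reads finitely many bits of $O$. By hypothesis these countably many closed sets cover Cantor space. By Baire's theorem, one machine and one $p$ work for all $O$ that extend some finite assignment.

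Enlarging the assignment, we may assume that it fixes exactly the signs with $|u|,j\le t$, besides finitely many bits that do not affect $x^O$. Let $c$ be the finite sum obtained by keeping only these signs in the formula for $x^O$. Then $\|c\|\le\eta$.

Call $z=\sum_{u\in I_m}z_ue_u$ \emph{small} if its coordinates are dyadic and $|z_u|\le\eta2^{-2m-t}$. The sums $\sum_{j>t}\pm2^{-j}$ fill the interval $[-2^{-t},2^{-t}]$, and the sums over $j\ge1$ fill $[-1,1]$. Hence, for small $z$, we have $c+z=x^O$ for some $O$ that extends the assignment. Choosing signs greedily, we can answer each query to this $O$ in polynomial time from at most one coordinate of $z$. So we can approximate the coordinates of $F(c+z)$ in polynomial time, given access to the coordinates of $z$. Moreover, $F(c+z)$ has modulus $p$, whatever $z$ is.

Now let a name of $x\in B$ and a precision $n$ be given. The series defines $F$ on the ball of radius $1+\eta$, and $F$ is Lipschitz there. Use the modulus of $x$ to choose $m>t$, and let $y_u$ be a sufficiently precise dyadic approximation of $x_u-c_u$, obtained by a fixed query. In this way we have access to the exact coordinates of a vector $y=\sum_{u\in I_m}y_ue_u$ with
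\[
\|c+y-x\|\le\eta,\qquad\|F(c+y)-F(x)\|\le2^{-n-2}.
\]
In particular $\|y\|\le1+2\eta$. Expand $g(\lambda)=F(c+\lambda y)=\sum_q\lambda^qw_q$. Then
\[
\sum_q\sigma^q\|w_q\|\le\sum_iM\rho^i(\|c\|+\sigma\|y\|)^i\le\frac M{1-\theta}.
\]
So $F(c+y)$ is within $2^{-n-2}$ of $w_0+\dots+w_Q$ for some $Q=O(n+1)$.

Apply Lemma~\ref{l:diff} with a step $h=2^{-\poly(m+n)}$. We can choose $h$ so that the errors for $w_0,\dots,w_Q$ add up to at most $2^{-n-2}$, and so that $jhy$ is small for every $j\le Q$. Then $F(x)$ is within $2^{-n}$ of an explicit combination of $F(c+jhy)$, $0\le j\le Q$, with rational coefficients of length $\poly(m+n)$. As in Lemma~\ref{l:closure}, this gives the coordinates and a modulus of $F(x)$ in second-order polynomial time.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Functions with a parameter}

The classical non-uniform theorems concern expressions such as $z\mapsto\int_0^1f(z,t)\,dt$. For linear operators, our notion of preservation is the same as theirs.

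\begin{lemma}\label{l:param}
A bounded linear $T\colon\Cont[0,1]^d\to\Cont[0,1]^{d'}$ preserves polynomial time if and only if $(z,t)\mapsto(Tf(z,\cdot))(t)$ is polynomial-time for every polynomial-time $f\in\Cont[0,1]^{1+d}$.
\end{lemma}

\begin{proof}
The sections $f(z,\cdot)$ at dyadic $z$ form a polynomial-time family, and $T$ changes the modulus of continuity in $z$ only through the constant $\|T\|$. This proves one direction.

Conversely, let $(f_w)$ be polynomial-time. Divide $[1-2^{-i},1-2^{-i-1}]$ into $2^i$ equal intervals, one for each $w\in\varSigma^i$. Let $\beta_w$ be the tent function of height $1$ on the interval of $w$, with its peak at $z_w$. Choose a polynomial $p$ with $2^{-p(|w|)}\|f_w\|\le2^{-2|w|-2}$, and put
\[
f(z,t)=\sum_w2^{-p(|w|)}\beta_w(z)f_w(t).
\]
This function is $1$-Lipschitz in $z$, and the terms with $|w|\ge n$ are below $2^{-n}$. So $f$ is polynomial-time. Since $Tf_w=2^{p(|w|)}Tf(z_w,\cdot)$, the family $(Tf_w)$ is polynomial-time.
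\end{proof}

For convolution operators the parameter can be dropped. Let $\nu$ be a finite signed measure on $[0,1]^d$, and let $(Tf)(t)=\int f(t+s)\,d\nu(s)$ for continuous $f\colon\R^d\to\R$. On $\R^d$, polynomial time means time polynomial in the precision and in $\log(2+\|t\|)$ \cite[Section~4.1]{KC}. Suppose that $Tf$ is polynomial-time whenever the single function $f$ is.

Given a polynomial-time family $(f_w)$, extend each member to $[-1,2]^d$ by projecting onto the cube and multiplying by a fixed piecewise linear cutoff. Translate it by $t_w=(3j,0,\dots,0)$, where $j$ is the number with binary expansion $1w$. The sum $f$ of these translates is polynomial-time, and $(Tf)(t_w)=\int f_w\,d\nu$. So integration against $\nu$ preserves polynomial time. Under (H), it is then in $\FPtwo$.

\subsection{Hardness from dimension}

When the rows have exponentially many large entries, Lemma~\ref{l:key} gives a collapse with no need for (H). This can be read off from the geometry of the derivative.

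\begin{theorem}\label{t:dim}
Let $F$ be a real-valued operator defined near a polynomial-time $f_0\in\Cont[0,1]^d$, with
\[
F(f_0+f)=F(f_0)+\int f\,d\nu+O(\|f\|^2)
\]
for a finite signed measure $\nu$. Suppose that $\nu$ is not concentrated on a set of Hausdorff dimension zero. If $F$ preserves polynomial time, then $\FP=\SP$.
\end{theorem}

The measure need not be positive, absolutely continuous or computable. For an operator whose values are functions, the theorem applies to the value at any dyadic point. It thus covers at once integration, the Poisson integral, Green's and heat kernels, means over circles and spheres, and the Cantor measure. It also covers nonlinear maps, such as the lowest Dirichlet eigenvalue of $-\varDelta+f$ on the cube; there $f_0=0$ and the density of $\nu$ is the square of the normalized ground state. For their particular operators, the results of \cite{Fr,KSZ,BBK,FZ} give further information, for instance about single or smooth inputs.

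Conversely, if $\FP=\SP$, then every bounded linear operator with polynomial-time columns preserves polynomial time: take $L_a=I_m$ in Theorem~\ref{t:char}. So for such an operator, if one of its point evaluations has a measure as above, preservation is equivalent to $\FP=\SP$.

\begin{proof}[Proof of Theorem~\ref{t:dim}]
For a polynomial-time family $(f_w)$ and small dyadic $h$, the quotient $(F(f_0+hf_w)-F(f_0))/h$ is within $O(h\|f_w\|^2)$ of $\int f_w\,d\nu$. By Lemma~\ref{l:closure}, integration against $\nu$ preserves polynomial time.

The functions $\sum_{p\in G_l}V(p)h_{l,p}$, for circuits $V$, form a polynomial-time family. So Lemma~\ref{l:key} applies with $a=0^l$, $U_a=G_l$, $\alpha_{l,p}=\int h_{l,p}\,d\nu$ and $n=(d+1)l$. It gives sets $L_l\subseteq G_l$ of tractable width with $\sum_{p\notin L_l}|\alpha_{l,p}|\le2^{d-l}$.

Write $\|\nu\|$ for the total variation. We have $\sum_p|\alpha_{l,p}|\le\|\nu\|$, and for $\|f\|\le1$ we have $\sum_p|\alpha_{l,p}|\ge\int\varPi_lf\,d\nu\to\int f\,d\nu$. Hence $\sum_p|\alpha_{l,p}|\to\|\nu\|$.

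Let $W_l$ be the union of the supports of the $h_{l,p}$ with $p\in L_l$. The $h_{l,p}$ form a partition of unity and $\int h_{l,p}\,d|\nu|\ge|\alpha_{l,p}|$. Therefore
\[
|\nu|\bigl([0,1]^d\setminus W_l\bigr)\le\sum_{p\notin L_l}\int h_{l,p}\,d|\nu|\le\Bigl(\|\nu\|-\sum_p|\alpha_{l,p}|\Bigr)+2^{d-l}\longrightarrow0 .
\]

We claim that $|L_l|\ge2^{\varepsilon l}$ for some $\varepsilon>0$ and all large $l$. If not, choose $l_1<l_2<\cdots$ with $|L_{l_i}|\le2^{l_i/i}$ and $|\nu|([0,1]^d\setminus W_{l_i})\le2^{-i}$. By the Borel--Cantelli lemma, $\nu$ is concentrated on $\bigcup_j\bigcap_{i\ge j}W_{l_i}$. The $j$th intersection is covered, for each $i\ge j$, by at most $2^{l_i/i}$ cubes of side $2^{1-l_i}$. So the union has Hausdorff dimension zero, a contradiction.

Given a circuit with $k$ inputs, choose $l=O(k+1)$ at which the width is at least $k$. Add dummy inputs up to the width, count, and divide by the corresponding power of two. This counts satisfying assignments in polynomial time.
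\end{proof}

\subsection{Limits of uniformization}

The first example shows why we need either a parameter or an oracle.

\begin{example}\label{x:single}
List the polynomial-time elements of $\ell^2$ as $x^1,x^2,\dots$, and take disjoint blocks of coordinates, the $j$th of size $j+1$. The polynomial-time reals form a field. So there is a nonzero vector $y_j$ on the $j$th block, with polynomial-time entries and norm at most $2^{-j}$, that is orthogonal to $x^1,\dots,x^j$.

For any set $J$ of positive integers, the inner product with $\sum_{j\in J}y_j$ sends $x^i$ to the finite sum $\sum_{j\in J,\,j<i}\langle x^i,y_j\rangle$. This is a polynomial-time real. We get uncountably many bounded functionals that map polynomial-time elements to polynomial-time reals, so some of them are not computable.
\end{example}

The second shows that analyticity cannot be relaxed to smoothness in Theorems \ref{t:analytic} and~\ref{t:rel}.

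\begin{example}\label{x:smooth}
Let $\psi\colon\R\to[0,1]$ be smooth and polynomial-time, with $\psi(0)=1$ and $\psi=0$ outside $(-1/4,1/4)$. Let $b_j\in\{0,1\}$ be computable in time $\poly(j)$. With $t_{n,j}=2^{-n}+(j+\frac12)4^{-n}$, define on $\Cont[0,1]$
\[
F(f)=\sum_{n\ge1}2^{-n^2}\,\psi\bigl(2^nf(0)-1\bigr)\prod_{0\le j<2^n}\psi\bigl(4^nf(t_{n,j})-b_j\bigr).
\]
For each fixed order, the derivative of the $n$th term is bounded by $2^{-n^2+O(n)}$, so $F$ is infinitely differentiable. For each $f$ at most one term is nonzero. Hence $F$ preserves polynomial-time elements relative to every oracle.

But $F\notin\FPtwo$. Let $f$ fall linearly from $f(0)=2^{-n}$ to $f(2^{-n})=0$, and then consist of tents of width $4^{-n}$ and height $4^{-n}b_j$ at the $t_{n,j}$. Then $F(f)=2^{-n^2}$, and switching any one tent on or off makes the value $0$. All these functions are $2$-Lipschitz. They have names of one fixed polynomial size in which the answer at a point depends only on the value there. So a machine needs $2^n$ queries to reach precision $2^{-n^2-2}$.

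Under (D), let $(b_j)$ be the characteristic sequence of the hard language. Then $F$ also preserves polynomial-time families $(f_w)$. To evaluate the $n$th term, approximate $4^nf_w(t_{n,j})$ within $1/8$ for $j=0,1,\dots$ in turn. Stop as soon as the result differs from $b_j$ by more than $3/8$, since the term is then zero. Up to that point, a circuit of size $\poly(|w|+n)$ computes $b_j$ from $j$. By (D) this can last for only $\poly(|w|+n)$ values of $j$. So either we stop early, or the whole product has only polynomially many factors.
\end{example}

\section{Summary and future work}

\begin{itemize}
\item A bounded linear operator preserves polynomial time exactly when its columns are polynomial-time and the large entries of its rows have a listing of tractable width. It is uniformly polynomial-time exactly when the width can be made logarithmic. Thus the non-uniform and uniform theories agree on linear operators if and only if (H) holds.
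\item Under (H) and (D) the two theories agree on analytic operators. Relativizing non-uniform bounds for such operators are uniform unconditionally. We do not know whether (D) can be removed from Theorem~\ref{t:analytic} without allowing randomness.
\item Without a parameter or an oracle, preservation does not imply computability. We leave open whether, for operators with polynomial-time columns, preservation of single inputs implies uniformity under a plausible hypothesis. It would also be interesting to find conditions other than analyticity that suffice for nonlinear operators such as composition and maximization.
\end{itemize}

\end{document}
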